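# The Poisson algebra of microcausal functionals: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Fredenhagen and Ribeiro stated that the microcausal functionals of a nonlinear scalar field theory form a nuclear Poisson ∗-algebra under the Peierls bracket. This is false as stated: Hawkins, Rejzner and Visser showed that a bracket can be discontinuous. We give a short proof of the corrected theorem for the original class of quasilinear Lagrangians. The theorem holds for all microcausal functionals at the level of Taylor series. It holds literally for the functionals whose Hamiltonian vector field is smooth, and these are exactly the functionals whose brackets with all microcausal functionals are microcausal. The wave front set bound and the Jacobi identity follow together from one insertion lemma and one change of variables.

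## 1. Introduction

**Known results.** The main theorem of [BFR] is Theorem 4.1.4, which incorporates Proposition 3.2.16 (closure) and Corollary 3.2.17 (Jacobi identity). It asserts that the space $\mathcal F$ of microcausal functionals is a nuclear Poisson ∗-algebra. The argument expands the $k$-th derivative of the bracket over partitions and permutations, and then follows covectors along chains of propagators. A separate computation gives the Jacobi identity.

Hawkins, Rejzner and Visser [HRV] found two microcausal functionals whose bracket is discontinuous. **So the printed statement cannot be proved.** They repaired it for free fields by passing to *equicausal* functionals, whose derivatives of all orders satisfy equicontinuity conditions. Their proof also covers the ⋆-product. It uses the duality and hypocontinuity theory of spaces of distributions with prescribed wave front set.

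**What is new.**

1. We prove the wave front set bound and the Jacobi identity for all microcausal functionals, with derivatives computed term by term as in [BFR]. We need no expansion over partitions, no tracking of covectors along chains, and no Jacobi computation for the interacting bracket.
2. One condition, involving only the first derivative, gives a true Poisson algebra of functionals. This covers nonlinear theories and needs no uniform wave front set estimates.
3. That condition is necessary and sufficient for the closure claim of [BFR].

To my knowledge, items 2 and 3 have not appeared before. Section 8 also shows that two further corrections are needed. Microcausality must refer to cones containing the characteristic covectors of the equation, and regular functionals need not be closed under the bracket even when it is smooth.

**Borrowed ideas.** That Møller maps intertwine Peierls brackets is due to Dütsch and Fredenhagen [DF, Proposition 2]. Hawkins and Rejzner [HR, §3] gave a proof using the derivative of the inverse Møller map. Requiring smooth Hamiltonian vector fields is standard in infinite-dimensional Poisson geometry [NST]. The nuclearity argument, and the interpolation step in Section 7, follow ideas in [BFR]. All of these are proved below, and no result of [BFR] or [HRV] is used.

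## 2. Setting and statement

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d\ge2$, with smooth Cauchy temporal function $\tau$. The sets $J^\pm$ refer to $g$. For compact $K$, write $K^\circ$ for its interior and $K^\diamond$ for the compact set $J^+(K)\cap J^-(K)$.

We identify densities with functions using $g$, and write $\mathcal E,\mathcal D,\mathcal E',\mathcal D'$ for the usual complex spaces on $M$. Let $U\subset C^\infty(M,\mathbb R)$ be open. Smoothness is meant in the Michal–Bastiani sense, and derivatives are extended complex-multilinearly.

A point lies outside the *support* of a functional $F:U\to\mathbb C$ if it has a neighbourhood $O$ such that changing the argument only within $O$ never changes $F$. For $b\in\mathcal D$, put $\ell_b(\psi)=\langle b,\psi\rangle$.

**Dynamics.** As in [BFR], let $f\mapsto L(f)$ be a real microlocal generalized Lagrangian of first order with normally hyperbolic Euler–Lagrange operator. We use the following parts of that hypothesis.

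- $L(f)$ has support in $\operatorname{supp}f$. Locally in $U$, it is a constant plus $\int\lambda_f(x,\psi,d\psi)$, with $\lambda_f$ smooth and compactly supported in $x$.
- Its Hessian $L(f)''[\psi]$ is thus a symmetric differential operator. On the interior of $\{f=1\}$ it equals the linearized Euler–Lagrange operator $P_\psi$.
- $P_\psi$ is normally hyperbolic for a metric $\hat g_\psi$ whose timelike vectors are $g$-timelike.

Let $\Delta^\pm_\psi$ be the retarded and advanced Green operators, and put $\Delta_\psi=\Delta^+_\psi-\Delta^-_\psi$. The Hamiltonian vector field and the Peierls bracket are
$$X_G(\psi)=\Delta_\psi G'[\psi],\qquad \{F,G\}(\psi)=\langle F'[\psi],X_G(\psi)\rangle .$$

**Microcausality.** Let $N_\varphi$ be the set of nonzero future $\hat g_\varphi$-null covectors. For each $\varphi\in U$, fix a closed set $\Gamma_\varphi\subset T^*M$ whose fibres are convex cones, such that
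$$N_\varphi\subset\Gamma_\varphi,\qquad \Gamma_\varphi\cap-\Gamma_\varphi=\text{the zero section}.\tag{1}$$
The closed future covector cone of $\hat g_\varphi$ always qualifies. The cone of $g$, used in [BFR], qualifies when $\hat g_\varphi$ is conformal to $g$. The argument in [BFR] uses the inclusion in (1) tacitly. Without it the bracket can be undefined (Example 2).

A continuous $k$-linear form on $\mathcal E$ is a distribution $\omega\in\mathcal E'(M^k)$. Call it *microcausal at $\varphi$* if
$$\operatorname{WF}(\omega)\cap\big(\Gamma_\varphi^k\cup(-\Gamma_\varphi)^k\big)=\emptyset .$$
Let $\mathcal F$ be the space of smooth, compactly supported functionals $F$ such that every $F^{(k)}[\varphi]$ is microcausal at $\varphi$. Put
$$\mathcal H=\{G\in\mathcal F:\ X_G\text{ is a smooth map }U\to\mathcal E\}.$$

**Taylor series.** A *series* is a formal sum $F(h)=\sum_{k\ge0}F_k(h,\dots,h)$, with $F_0\in\mathbb C$ and $F_k\in\mathcal E'(M^k)$ symmetric. It is microcausal if every $F_k$ is. It is supported in $K$ if every $F_k$ is supported in $K^k$.

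We also use vector- and operator-valued series. Products, derivatives and substitution of series without constant term are finite operations in each degree, and obey the usual rules.

Let $\mathcal J$ be the space of families $(F_\varphi)_{\varphi\in U}$ of series supported in a common compact set, with $F_\varphi$ microcausal at $\varphi$. Taking Taylor series gives an injection $j:\mathcal F\to\mathcal J$. The topology of [BFR] on $\mathcal F$ is coefficientwise convergence of Taylor series (see Section 5, Step 4). We give $\mathcal J$ the same topology.

At a fixed $\varphi$ we drop the subscript from $P,\Delta^\pm,\Delta,\Gamma,N$. Let $W(h)$ be the Taylor series of $P_{\varphi+h}-P$, and define
$$\mathbf\Delta^\pm=\sum_{n\ge0}(-\Delta^\pm W)^n\Delta^\pm,\qquad \mathbf\Delta=\mathbf\Delta^+-\mathbf\Delta^-,\qquad [F,G]=\langle F',\mathbf\Delta G'\rangle .\tag{2}$$
By Lemma 1 below, $[jF,jG]$ is the result of differentiating $\{F,G\}$ term by term.

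**Theorem.**

**(A)** *With the bracket (2) at each $\varphi$, the space $\mathcal J$ is a nuclear Poisson ∗-algebra with continuous involution. The map $j$ embeds $\mathcal F$ as a ∗-subalgebra, so $\mathcal F$ and all its subspaces are nuclear. For all $F,G\in\mathcal F$, the functional $\{F,G\}$ is well defined and compactly supported, and $\{F,G\}(\varphi)$ is the constant term of $[jF,jG]_\varphi$.*

**(B)** *If $F\in\mathcal F$ and $G\in\mathcal H$, then $\{F,G\}\in\mathcal F$ and $j\{F,G\}=[jF,jG]$. With the Peierls bracket, $\mathcal H$ is a nuclear Poisson ∗-algebra with continuous involution. It contains every local functional $\int\lambda(x,\psi,\dots,\nabla^s\psi)$ with $\lambda$ smooth and compactly supported in $x$.*

**(C)** *If $G\in\mathcal F\setminus\mathcal H$, then $\{F,G\}$ is discontinuous for some $F\in\mathcal F$.*

Parts (A) and (B) are the corrected theorem. Part (C) is not needed for them. Together with (B) it gives
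$$\mathcal H=\{G\in\mathcal F:\{\mathcal F,G\}\subset\mathcal F\}.$$

## 3. Classical tools

We use three standard facts of linear analysis. Base points are omitted in wave front sets, and $\operatorname{WF}_0$ denotes the wave front set together with the zero section.

**(T1) Green operators** ([BGP, Chapter 3], [Bä]; for energy estimates, [H2, §6.3]). For compact $K$, the operator $\Delta_\psi^\pm$ inverts $P_\psi$ on smooth functions, and on distributions, supported in $J^\pm(K)$. Moreover,
$$\operatorname{supp}\Delta_\psi^\pm\alpha\subset J^\pm(\operatorname{supp}\alpha),\qquad(\Delta^+_\psi)^t=\Delta_\psi^-.$$
Smooth functions $w$ supported in $J^\pm(K)$ satisfy the energy estimates
$$\|w\|_{H^s(\pm\tau<T)}\le C\,\|P_\psi w\|_{H^s(\pm\tau<T)}\qquad(s\in\mathbb N).$$
Given $s,T,K$, the constant is controlled by the hyperbolicity and finitely many derivatives of the coefficients on a compact set. It is therefore locally uniform in $\psi$.

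**(T2) Their singularities** [DH, §§6.5–6.6]. With $Z=(N\times-N)\cup(-N\times N)$,
$$\operatorname{WF}(\Delta)\subset Z,\qquad\operatorname{WF}(\Delta^\pm)\subset Z\cup\{(\eta,-\eta)\}.$$

**(T3) Composition** [H1, Theorems 8.2.12–8.2.14]. Let $A(z,y)$ and $B(y,x)$ be distribution kernels, one of them compactly supported. Suppose there is no $\eta$ with $(0,-\eta)\in\operatorname{WF}(A)$ and $(\eta,0)\in\operatorname{WF}(B)$. Then $A\circ B$ is defined, and for each $(\zeta,\xi)\in\operatorname{WF}(A\circ B)$ there is $\eta$ with
$$(\zeta,-\eta)\in\operatorname{WF}_0(A),\qquad(\eta,\xi)\in\operatorname{WF}_0(B).$$
If $\operatorname{WF}(B)$ contains no $(\eta,0)$, then $B$ maps test functions to smooth functions.

**Lemma 1.** *Let $K$ be compact.*

(a) *The map $(\psi,b)\mapsto\Delta^\pm_\psi b$ is smooth from $U\times\mathcal D_K$ to $\mathcal E$. Its Taylor series in $\psi$ at $\varphi$ is $\mathbf\Delta^\pm b$.*

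(b) *Let $\alpha\in\mathcal E'$ be supported in $K$. Let $D_1,\dots,D_n$ be differential operators, one of which vanishes near $K^\diamond$. Then $\Delta^+D_1\Delta^+\cdots D_n\Delta^+\alpha$ vanishes on $K^\circ$. The Green operators may belong to different $\psi$, and the same holds for $\Delta^-$.*

*Proof.* (a) Work in the Fréchet space of smooth functions supported in $J^\pm(K)$, where
$$\Delta^\pm_\psi-\Delta^\pm_\varphi=-\Delta^\pm_\psi(P_\psi-P_\varphi)\Delta^\pm_\varphi .\tag{3}$$
This identity and the energy estimates give joint continuity. Taking difference quotients in (3) gives the derivative $-\Delta^\pm_\psi P'_\psi(h)\Delta^\pm_\psi$, and smoothness follows by induction. Iterating (3) gives the Taylor series.

(b) The operator that vanishes near $K^\diamond$ acts on a distribution supported in $J^+(K)$. Its output is therefore supported outside $J^-(K)$. The remaining factors move supports only to the future, so they never reach $K^\circ$. ∎

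## 4. The insertion lemma

Fix $\varphi$. Microcausal forms are closed under sums, permutations of arguments and complex conjugation. They are closed under tensor products because $\operatorname{WF}_0(\omega\otimes\omega')\subset\operatorname{WF}_0(\omega)\times\operatorname{WF}_0(\omega')$ [H1, Theorem 8.2.9].

Call a continuous multilinear map $T:\mathcal E^n\to\mathcal E$ *causal* if its kernel satisfies, for both signs,
$$(\eta,\xi)\in\operatorname{WF}(T),\quad \xi\in(\pm\Gamma)^n\quad\Longrightarrow\quad\eta\in\mp\Gamma\setminus0 .\tag{4}$$
Since $\Gamma\cap-\Gamma=0$, condition (4) excludes covectors $(\eta,0)$. For $n=0$, a causal map is just a smooth function.

**Lemma 2.** *Inserting a causal map into one argument of a microcausal form gives a microcausal form. The following maps are causal:*

1. *multidifferential operators with smooth coefficients;*
2. *$h\mapsto\Delta^+(\chi h)$, for $\chi\in\mathcal D$;*
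3. *$(h_1,\dots,h_n)\mapsto\Delta\,\omega(\cdot,h_1,\dots,h_n)$, for $\omega$ microcausal and $n\ge0$.*

*Proof.* By symmetry it suffices to treat the upper sign.

Insert a causal $T$ into the first argument of a microcausal $\omega$. Suppose the wave front set of the result contains $(\xi,\zeta)$ with all components in $\Gamma$. By (T3), there is $\eta$ with
$$(\eta,\xi)\in\operatorname{WF}_0(T),\qquad(-\eta,\zeta)\in\operatorname{WF}_0(\omega).$$
The first relation gives $-\eta\in\Gamma$. The second then forces $\eta=0$ and $\zeta=0$. Now the first forces $\xi=0$, a contradiction.

For map 1, the kernel is conormal to the diagonal, so $\eta=-\sum\xi_i$. By (1), this lies in $-\Gamma$ and vanishes only if every $\xi_i$ does.

For map 2, (T2) and $\xi\in\Gamma$ give either $\eta=-\xi\neq0$ or $\eta\in-N$.

For map 3, (T3) gives $\eta'$ with $(\eta,-\eta')\in\operatorname{WF}_0(\Delta)$ and $(\eta',\xi)\in\operatorname{WF}_0(\omega)$. If $\eta'\in\Gamma$, then $\eta'=0$ and $\xi=0$, whence $\eta=0$, which is impossible. So $\eta'\notin\Gamma$, and (T2) gives $\eta\in-N$. This proves (4). The map has smooth values by (T3), and is continuous by the closed graph theorem. ∎

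## 5. Proof of (A)

### Step 1. The constant bracket

Fix $\varphi$. For microcausal series, put
$$[F,G]_0=\langle F',\Delta G'\rangle .$$
By Lemma 2, the coefficients of $\Delta G'$ are causal maps, so $[F,G]_0$ is a well-defined microcausal series. The Leibniz rule is clear.

For antisymmetry, let $\alpha,\beta\in\mathcal E'$ have $\Delta\alpha$ and $\Delta\beta$ smooth. Choose a smooth $\theta$ equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. The distribution
$$w=(1-\theta)\Delta^+\beta+\theta\Delta^-\beta$$
has compact support. Hence $b=\beta-Pw=P(\theta\Delta\beta)$ is a test function, and $\Delta b=\Delta\beta$. Since $P\Delta\alpha=0$,
$$\langle\beta,\Delta\alpha\rangle=\langle b,\Delta\alpha\rangle=-\langle\alpha,\Delta b\rangle=-\langle\alpha,\Delta\beta\rangle .$$

Applied to coefficients, this identity gives antisymmetry, and also
$$[[F,G]_0,H]_0=F''(\Delta H',\Delta G')-G''(\Delta H',\Delta F').$$
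The cyclic sum vanishes because second derivatives are symmetric. So $[\cdot,\cdot]_0$ is a Poisson bracket on microcausal series.

### Step 2. A change of variables makes the bracket constant

Let $F,G$ be microcausal series supported in a compact subset of $K^\circ$, with $K$ compact. Put $S=L(f)$, where $f=1$ near $K^\diamond$, and define
$$Q(h)=\sum_{k\ge2}\frac1{k!}S^{(k+1)}[\varphi](h,\dots,h,\cdot),\qquad m(h)=h+\Delta^+Q(h).$$
The coefficients of $Q$ are compactly supported multidifferential operators. The series $m$ has a formal inverse $r$, determined recursively by $r(h)=h-\Delta^+Q(r(h))$.

Thus every coefficient of $m$ and $r$ is a finite sum of composites of maps 1 and 2 of Lemma 2. Inserting these one at a time shows that *substituting $m$ or $r$ preserves microcausality*.

Put $V=Q'$. This is a series of symmetric differential operators that agrees with $W$ near $K^\diamond$. Let
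$$R=(m')^{-1}=(1+\Delta^+V)^{-1},\qquad\text{so that}\qquad R^t=(1+V\Delta^-)^{-1}.$$
For sources supported in $K$ and values on $K^\circ$, Lemma 1(b) lets us replace $W$ by $V$ in (2). With that restriction,
$$\mathbf\Delta=R\Delta^+-\Delta^-R^t=R\big(\Delta^+(1+V\Delta^-)-(1+\Delta^+V)\Delta^-\big)R^t=R\,\Delta\,R^t .$$

The chain rule gives $R^tG'=(G\circ r)'\circ m$, and likewise for $F$. Since $G\circ r$ is microcausal, Step 1 shows that every term of $\mathbf\Delta G'=R\Delta R^tG'$ is smooth on $K^\circ$. So $[F,G]$ is defined, and
$$\boxed{\,[F,G]=\langle R^tF',\Delta R^tG'\rangle=[F\circ r,\;G\circ r]_0\circ m\,.}\tag{5}$$
The right side is microcausal. By Lemma 1(b), each term of $[F,G](h)$ depends only on $h$ near $K^\diamond$. Hence $[F,G]$ is supported in $K^\diamond$, which does not depend on $\varphi$. This proves that $\mathcal J$ is closed under the bracket.

Given three elements of $\mathcal J$, choose $K$ so that $K^\circ$ contains their supports and those of their pairwise brackets. By (5), the injective algebra homomorphism $F\mapsto F\circ r$ turns every bracket involved into $[\cdot,\cdot]_0$. Antisymmetry, the Leibniz rule and the Jacobi identity therefore follow from Step 1. The bracket commutes with conjugation because $L$ is real.

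### Step 3. Functionals

Taylor expansion respects products and conjugation, so $j$ identifies $\mathcal F$ with a ∗-subalgebra of $\mathcal J$. For $G\in\mathcal F$, each $X_G(\varphi)$ is a smooth function, by Lemma 2 with $n=0$. Hence $\{F,G\}(\varphi)$ is defined, and it is the constant term of (2).

Let $K^\circ$ contain the supports of $F$ and $G$, and let $p\notin K^\diamond$. Choose $f=1$ near $K^\diamond$ with $p\notin\operatorname{supp}f$. Changing $\psi$ in a small neighbourhood of $p$ leaves $F$, $G$, $L(f)$ and their derivatives unchanged. In particular, it leaves $P_\psi$ unchanged near $K^\diamond$. By (3) and Lemma 1(b), it leaves $X_G(\psi)|_{K^\circ}$ unchanged. Thus $\operatorname{supp}\{F,G\}\subset K^\diamond$.

### Step 4. Topology

Exhaust the complement of $\Gamma^k\cup(-\Gamma)^k$ by closed cones $\Xi_n=-\Xi_n$ with $\Xi_n\subset\Xi_{n+1}^\circ$. Any such exhaustion will do. For example, take the directions at distance at least $1/n$ from $\Gamma^k\cup(-\Gamma)^k$, in a reflection-invariant metric on the cosphere bundle.

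As in [BFR], the space of microcausal $k$-linear forms is topologized as the locally convex inductive limit of the spaces
$$\mathcal E'_{\Xi_n}=\{\omega\in\mathcal E'(M^k):\operatorname{WF}(\omega)\subset\Xi_n\}.$$
Each $\mathcal E'_{\Xi_n}$ has the initial topology for the evaluations on smooth functions and the maps $\omega\mapsto A\omega\in\mathcal D(M^k)$. Here $A$ runs over the properly supported pseudodifferential operators of order zero with microsupport disjoint from $\Xi_n$. The inductive limit is Hausdorff because evaluations separate its points. Finally, $\mathcal J$ has the initial topology for all its coefficient maps.

The spaces $\mathbb C$ and $\mathcal D(M^k)$ are nuclear. Nuclearity passes to products, subspaces and Hausdorff countable inductive limits [Tr, Proposition 50.1]. So $\mathcal J$ is nuclear. Conjugation is continuous at each stage because $\Xi_n=-\Xi_n$. ∎

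## 6. Proof of (B)

For any $G\in\mathcal F$ and $b\in\mathcal D$,
$$\langle b,X_G(\psi)\rangle=-\langle G'[\psi],\Delta_\psi b\rangle .\tag{6}$$
By Lemma 1(a), this is smooth in $\psi$, with Taylor series $\langle b,\mathbf\Delta(jG)'\rangle$.

Now let $G\in\mathcal H$. Then $X_G$ has a Taylor series with values in $\mathcal E$, and by (6) that series is $\mathbf\Delta(jG)'$. For $F\in\mathcal F$, the chain rule shows that $\{F,G\}=F'(X_G)$ is smooth and that
$$j\{F,G\}=[jF,jG].$$
By (A), $\{F,G\}\in\mathcal F$. It also follows that the Peierls bracket satisfies the Jacobi identity on any three elements of $\mathcal H$.

Let $F$ be a local functional as in the statement. Each $F^{(k)}[\varphi]$ is a multidifferential operator inserted into a smooth linear form, so $F\in\mathcal F$ by Lemma 2. Moreover $F'$ is a smooth map into some $\mathcal D_K$, so $F\in\mathcal H$ by Lemma 1(a). In particular, $\ell_b\in\mathcal H$.

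Finally, let $F,G\in\mathcal H$. Since $\{\ell_b,F\}=\langle b,X_F\rangle$, the Jacobi identity for $\ell_b,F,G$, with $b$ arbitrary, gives the first of the identities
$$X_{\{F,G\}}=X_F'(X_G)-X_G'(X_F),\qquad X_{FG}=FX_G+GX_F,\qquad X_{\bar F}=\overline{X_F}.$$
The other two are immediate. All three right sides are smooth, so $\mathcal H$ is closed under the three operations. Thus $j$ identifies $\mathcal H$ with a Poisson ∗-subalgebra of $\mathcal J$. ∎

## 7. Proof of (C)

Let $G\in\mathcal F$ and put $c_b=\langle b,X_G\rangle=-\{G,\ell_b\}$. By (B), $c_b\in\mathcal F$.

By (6), $c_b(\psi)$ is jointly smooth on $U\times\mathcal D_K$ and linear in $b$. Hence, given $k$, each point of $U$ has a neighbourhood on which
$$|c_b^{(i)}[\psi](h_1,\dots,h_i)|\le q(b)\,q(h_1)\cdots q(h_i)\qquad(0\le i\le k),\tag{7}$$
for some continuous seminorm $q$ on $\mathcal E$.

For a cutoff $\chi$ supported in a small coordinate cube, put $e_\xi=\chi e^{-i\xi\cdot x}$ for $\xi\in\mathbb Z^d$. Up to a constant, the numbers $c_{e_\xi}(\psi)$ are the Fourier coefficients of $\chi\sqrt{|\det g|}\,X_G(\psi)$. They decrease rapidly in $\xi$ for each fixed $\psi$.

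**Step 1. If for every $\chi$ the decrease is uniform on compact subsets of $U$, then $G\in\mathcal H$.**

Let $\gamma$ be a smooth curve in $U$ and put $y_\xi=c_{e_\xi}\circ\gamma$. On a compact interval, each derivative of $y_\xi$ is polynomially bounded in $\xi$, by (7). Landau's inequality for the supremum norm on that interval reads
$$\|y'\|^2\le C\|y\|\,(\|y\|+\|y''\|).$$
By induction, every derivative of $y_\xi$ therefore decreases rapidly in $\xi$. Summing the Fourier series shows that $X_G(\gamma(t))(x)$ is smooth in $(t,x)$.

So $X_G$ takes smooth curves to smooth curves. For Fréchet spaces this is equivalent to smoothness [Fr, Theorem 1].

**Step 2. Otherwise some bracket is discontinuous.**

If uniformity fails, there are $\chi$, an exponent $s$, points $\varphi_n\to\varphi$ in $U$, and frequencies with $|\xi_n|\ge n$, such that
$$b_n=|\xi_n|^se_{\xi_n},\qquad c_n=c_{b_n}\qquad\text{satisfy}\qquad|c_n(\varphi_n)|\ge2 .$$
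Each $c_n$ is continuous, and $c_n\to0$ pointwise. Choosing a subsequence inductively, we may assume that
$$|c_n(\varphi)|<\tfrac12,\qquad|c_n(\varphi_i)|<\tfrac12\quad(i\ne n).$$
Let $\rho:\mathbb C\to[0,1]$ be smooth, equal to $0$ for $|z|\le\frac12$ and to $1$ for $|z|\ge1$. Define
$$F=\sum_n\rho(c_n)\,\ell_{b_n}.$$

By (7), each derivative of $\rho(c_n)$ is locally bounded by a power of $|\xi_n|$. Integration by parts gives, for every $l$,
$$|\ell_{b_n}(h)|\le C_l\,|\xi_n|^{s-l}\,\|h\|_{C^l(\operatorname{supp}\chi)} .$$
So the series and each of its derivatives converge locally uniformly, and $F$ is smooth.

Each term is microcausal, by the chain rule and closure under tensor products. At any given $\psi$, all but finitely many terms vanish with all their derivatives, so every $F^{(k)}[\psi]$ is microcausal.

Choose $K$ with $\operatorname{supp}\chi\cup\operatorname{supp}G\subset K^\circ$. Then $F(\psi)$ depends only on the restrictions of $\psi$ and $X_G(\psi)$ to $K^\circ$. By Section 5, Step 3, $\operatorname{supp}F\subset K^\diamond$. Hence $F\in\mathcal F$.

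Finally, $F'[\varphi]=0$ and $F'[\varphi_n]=b_n$. Therefore $\{F,G\}(\varphi)=0$, whereas $|\{F,G\}(\varphi_n)|\ge2$ for all $n$. ∎

## 8. The corrections are necessary

Take two-dimensional Minkowski space, $U=C^\infty(\mathbb R^2,\mathbb R)$, and null coordinates $u=t-x$, $v=t+x$. For $P=-\partial_t^2+\partial_x^2=-4\partial_u\partial_v$, direct integration gives
$$\partial_u\Delta b=-\tfrac14\int b(u,v)\,dv.\tag{8}$$
Fix a real $a\in C_c^\infty(\mathbb R)$ with $a(0)=\int a=1$. A functional in $\mathcal F$ is *regular* if all its derivatives have smooth kernels.

**Example 1: $\mathcal H\ne\mathcal F$.** This recovers the failure of closure found in [HRV]. Let $\sigma$ be smooth, supported in $(-\frac14,\frac14)$ and equal to $1$ near $0$. Take a real $b\in\mathcal D$ with $\int b=1$, and put
$$b_n=e^{-n}a(u)a(v)\sin(e^{2n}u),\qquad G=\sum_{n\ge1}\sigma\big(n^2(\ell_b-1/n)\big)\,\ell_{b_n}.$$
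Since $\|b_n\|_{L^1}=O(e^{-n})$, the functional $G$ is smooth. At each point at most one term has a nonzero Taylor series, so $G$ is regular.

At the constant field $1/n$ we have $X_G=\Delta b_n$. By (8), $\partial_u^2\Delta b_n=-e^n/4$ on $u=0$. So $X_G$ is discontinuous at $0$, and (C) shows that $\mathcal F$ is not closed under the bracket.

**Example 2: the inclusion in (1) cannot be dropped.** Keep $P$, but take $g=-2\,dt^2+\frac12dx^2$. Every $\hat g$-timelike vector is $g$-timelike, as [BFR] assumes. However, the characteristic covector $du$ is $g$-spacelike.

The linear functionals with kernels $F'=\delta'(u)a(v)$ and $G'=\delta(u)a(v)$ are thus microcausal for the cone of $g$. By (8), $\partial_uX_G=-\delta(u)/4$. Their bracket would require the undefined integral $\int\delta(u)^2\,du$.

**Example 3: regular functionals.** Theorem 4.1.4 of [BFR] also calls the regular functionals a Poisson subalgebra. Take the quartic theory with $P_\psi=P-\psi^2$. Let $b_1,b_2\ge0$ be nonzero test functions, with every point of $\operatorname{supp}b_1$ in the chronological future of every point of $\operatorname{supp}b_2$.

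By (2) and (B), the quadratic Taylor term of $\{\ell_{b_1},\ell_{b_2}\}$ at $0$ is
$$\int h^2\,(\Delta^-b_1)(\Delta^+b_2).$$
Its kernel is nonzero and supported on the diagonal. So this bracket of two regular functionals is smooth but not regular.
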